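# Spanning trees without small-degree stems: sharp connectivity and minimum degree conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stem of a tree is a vertex that is not a leaf. We prove that every κ-connected regular graph has a spanning tree in which every stem has degree Ω(κ/ln κ). This is best possible up to the constant, for every degree d ≥ κ. It answers a question of Alon and Wormald for regular graphs of connectivity Ω(d), including all connected vertex-transitive graphs. We also prove that the minimum degree forcing a spanning tree without vertices of degree 2 in a connected n-vertex graph is (1+o(1))√n. When the degrees 2,…,k are forbidden, the coefficient of √n is asymptotic to √(k ln k) as k→∞.

## 1. Introduction

Graphs are finite and simple, with minimum degree $\delta$ and maximum degree $\Delta$. A *$[2,k]$-ST* is a spanning tree whose stems all have degree greater than $k$. A $[2,2]$-ST is a *homeomorphically irreducible spanning tree* (HIST). For a connected graph $G$ on at least three vertices, let $s(G)$ be the largest $s$ such that some spanning tree has all its stems of degree at least $s$.

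### Conditions independent of the order

Alon and Wormald [2] proved that every $d$-regular graph has a spanning forest of stars of size $\Omega(d/\ln d)$. They asked whether connected graphs of minimum degree $d$ satisfy $s(G)=\Omega(d/\ln d)$.

In general the answer is no [1, 9, 14]. Attach a large clique by a bridge to each vertex of $K_d$. Any leaf of the tree induced on $K_d$ then has degree 2. For odd $d$, changing the pendant pieces makes this example regular. Connectivity alone does not help either: Albertson, Berman, Hutchinson and Thomassen [1] constructed $\kappa$-connected graphs without a HIST for every $\kappa$.

On the positive side, Lyngsie and Merker [14] showed that large constant minimum degree gives a spanning tree with no two *adjacent* vertices of degree 2. We prove that regularity and connectivity together give the bound Alon and Wormald asked for.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $\kappa\ge2$:*

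*(a) Every $\kappa$-connected graph satisfies*
$$s(G)\ge c\,\frac{\delta}{\Delta}\cdot\frac{\kappa}{\ln\kappa}.$$

*(b) For every $d\ge\kappa$, some $\kappa$-connected $d$-regular graph has $s(G)\le C\kappa/\ln\kappa$.*

Thus the connectivity that forces a $[2,k]$-ST in a regular graph is $\Theta(k\ln k)$. To my knowledge, no fixed connectivity was previously known to force even a HIST in a regular graph. Connected vertex-transitive graphs of degree $d\ge2$ have connectivity at least $2d/3$ [15], so they all satisfy $s(G)=\Omega(d/\ln d)$.

### The minimum degree threshold

Let $f_k(n)$ be the least integer such that every connected $n$-vertex graph with $\delta\ge f_k(n)$ has a $[2,k]$-ST. Albertson et al. [1] proved $f_2(n)\le\lceil4\sqrt{2n}\rceil$. The best previous bounds are those of Furuya, Saito and Tsuchiya [7]:
$$(1-o(1))\sqrt{(k-1)n}\ \le\ f_k(n)\ \le\ \Big\lceil\sqrt{k(k-1)(k+2\sqrt{2k}+2)\,n}\,\Big\rceil .$$
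They leave a gap of a factor 4 for HISTs, and of order $k$ in general. The upper bound underlies the degree-sum and degree-product theorems of Furuya and Tsuchiya [8]. (The introduction of [8] quotes the construction of [7] with a factor $1/2$ missing.)

**Theorem 2.** *Let $h_k=\sum_{j=1}^{k-1}(k-j)/j=k\left(\frac12+\dots+\frac1k\right)$. For every fixed $k\ge2$,*
$$f_k(n)\le(1+o(1))\sqrt{h_kn}.$$
*Moreover, $f_2(n)=(1+o(1))\sqrt n$. For every $\eta>0$, $k\ge k_0(\eta)$ and $n\ge n_0(k,\eta)$,*
$$(1-\eta)\sqrt{nk\ln k}\le f_k(n)\le\sqrt{nk\ln k}.$$

### Method

For Theorem 1 we find a connected dominating set all of whose subsets expand. Known methods for spreading out connected dominating sets lose a factor $\ln n$ [5]. The local lemma does not directly remove this loss, since an edge can lie in arbitrarily many small cuts. We use the following result instead. Hypergraphs may have repeated edges.

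**Theorem 3.** *Let $L\ge\kappa\ge3$ and $b\ge1$ be integers. Let $\mathcal H$ be a hypergraph with edges of size at most $L$, in which every partition of the vertices into two nonempty parts is crossed by at least $\kappa$ edges. Let $\mathcal P$ be a family of sets of edges, each of size at most $b\kappa$, such that each edge belongs to at most $L$ of them. Then $\mathcal H$ has a connected spanning subhypergraph with $O(b\ln L)$ edges in each $P\in\mathcal P$.*

The proof is inspired by potential-function arguments in discrepancy theory [3, 6, 10]. Kathuria's higher-rank Kadison–Singer theorem [10] is a closely related spectral statement, also with logarithmic dependence on the rank. Our proof is elementary and uses none of these results.

We use Hall's theorem, integral max-flow min-cut, Chernoff bounds and the Lovász local lemma in their standard forms. We write $N(W)=\bigcup_{v\in W}N(v)$; this set may meet $W$. Notation introduced within a proof is local to its section.

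## 2. From dominating sets to trees

**Lemma 4.** *Let $I$ be a connected dominating set of $G$. Let $F\subseteq G$ be a forest in which every edge meets $I$, every vertex of $I$ has degree at least $s$, and every other vertex has degree at most 1. Then $s(G)\ge s$.*

*Proof.* Extend $F[I]$ to a spanning tree of $G[I]$, and keep the other edges of $F$. Join each remaining vertex to a neighbour in $I$. ∎

Define the *load* of a set $I$ by
$$\rho(I)=\max_{\emptyset\ne W\subseteq I}\frac{|W|}{|N(W)|},\qquad\rho(\emptyset)=0.$$
Clearly $\rho(I\cup I')\le\rho(I)+\rho(I')$.

**Lemma 5.** *If $I$ is a connected dominating set, then $s(G)\ge\lfloor1/\rho(I)\rfloor$.*

*Proof.* Put $s=\lfloor1/\rho(I)\rfloor$. By Hall's theorem, we can give each vertex of $I$ a set of $s$ neighbours as children, so that no vertex has two parents. Consider the simple graph formed by the parent–child pairs.

On any cycle of this graph, the parent relation runs consistently around the cycle. Hence the cycles are vertex-disjoint. A vertex on a cycle has degree $s+1$, because its parent is not one of its children. Delete one edge from each cycle and apply Lemma 4. ∎

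## 3. The rounding theorem

We prove Theorem 3 in a linear-algebraic form.

**Theorem 6.** *Let $\lambda,b$ be positive integers and let $L\ge\max(3,\lambda)$. Let $(E_u)_{u\in U}$ be a finite family of subspaces of a finite-dimensional space $W$, each of dimension at most $L$. Suppose that*
$$\sum_{u\in U}\dim\frac{E_u+S}{S}\ \ge\ \lambda\dim\frac WS\qquad\text{for every subspace }S\subseteq W.\tag{1}$$
*Let $\mathcal P$ be a family of subsets of $U$, each of size at most $b\lambda$, with each $u$ in at most $L$ of them. Then there is $X\subseteq U$ such that $\sum_{u\in X}E_u=W$ and $|X\cap P|\le16000\,b\ln L$ for all $P\in\mathcal P$.*

*Proof.* Assume $W\ne0$. By splitting each $P$ into at most $b$ pieces, we may assume $b=1$. By adding singletons, we may assume that each $u$ lies in some $P$. Put
$$q=\ln L>1,\qquad\tau=\frac1{2000q},$$
and fix $M>0$ with $e^M\ge|U|$. By (1), the $E_u$ span $W$, so $X=U$ works if $\lambda\le1/\tau$. Assume $1/\lambda<\tau$.

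**States.** Consider data of the following kind:

- disjoint sets $X,A\subseteq U$, of chosen and active elements;
- a finite list of nonzero spaces $W_i$, with subspaces $E_{ui}\subseteq W_i$ of dimension $m_{ui}$ for $u\in A$;
- weights $x_{ui}\ge0$ for the pairs with $m_{ui}>0$, and weights $y_u\in(0,\tau]$ for $u\in A$.

Pairs with $m_{ui}=0$ are omitted from sums. For $P\in\mathcal P$ and $u\in A$, define
$$Y_P=\tau|X\cap P|+\sum_{v\in A\cap P}y_v,\qquad \nu_u=\frac1q\ln\sum_{P\ni u}e^{qY_P},$$
$$a_u=\Big(\sum_im_{ui}x_{ui}^q\Big)^{1/q},\qquad r_u=\frac{a_u}{y_u},\qquad\gamma_u=\frac{y_u}{\tau},$$
$$\Psi_u=r_u+\nu_u+\frac1q\ln\frac1{y_u}-\gamma_u,\qquad\Phi=\sum_{u\in A}e^{M\Psi_u}.$$
The data form a *state* if the following conditions hold.

**(S1)** If $A'\subseteq A$ satisfies $\sum_{u\in A'}E_{ui}=W_i$ for all $i$, then $\sum_{u\in X\cup A'}E_u=W$.

**(S2)** For every $i$ and every subspace $S\subseteq W_i$,
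$$\sum_ux_{ui}\dim\frac{E_{ui}+S}{S}\ge\dim\frac{W_i}{S}.$$

**(S3)** $\Phi\le e^{7M}$, and $Y_P\le8$ for all $P$.

The bound on $\Phi$ alone gives $\Psi_u\le7$, and therefore
$$r_u,\quad\nu_u,\quad q^{-1}\ln(1/y_u)\ \in[0,8].\tag{2}$$
In particular, it implies $Y_P\le8$ whenever $P$ meets $A$.

A state exists. Take $X=\emptyset$, $A=U$, the single space $W$ with its subspaces $E_u$, and all weights equal to $1/\lambda$. Then $Y_P\le1$ and $\Psi_u\le e+2+1<6$, so (S3) holds.

Choose a state minimizing the integer
$$|A|+\sum_{u,i}m_{ui}+\sum_i(\dim W_i)^2.\tag{3}$$
With its sets and spaces fixed, the admissible weights form a compact set, by (2). Choose weights minimizing $\Phi$.

If $A=\emptyset$, then (S2) forces the list of spaces to be empty. Then $X$ spans $W$ by (S1), and $|X\cap P|\le8/\tau$ by (S3), as required. Suppose, for a contradiction, that $A\ne\emptyset$.

**The minimum is interior.** In each of the following cases we could obtain a state with a smaller value of (3).

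1. *Some $y_u=\tau$.* Move $u$ to $X$. Replace each $W_i$ by $W_i/E_{ui}$ and the other subspaces by their images. Drop zero spaces.
2. *Some $x_{ui}=0$.* Replace $E_{ui}$ by $0$.
3. *Some $u\in A$ has $m_{ui}=0$ for all $i$.* Delete $u$ from $A$.
4. *Equality holds in (S2) for some $0\ne S\ne W_i$.* Replace $W_i$ by the two spaces $S$ and $W_i/S$, with subspaces $E_{ui}\cap S$ and $(E_{ui}+S)/S$, both of weight $x_{ui}$.

Each operation preserves (S1) and increases no $a_u$ or $Y_P$. The first three clearly preserve (S2). The fourth is the splitting at a critical subspace used for Brascamp–Lieb inequalities [4]. Here (S2) is inherited by $W_i/S$. For $S'\subseteq S$, it follows by subtracting the old equality for $S$ from the old inequality for $S'$.

So none of these cases occurs. In particular, every $r_u$ is positive.

**Variations.** Put
$$\sigma_{ui}=\frac{m_{ui}x_{ui}}{\sum_vm_{vi}x_{vi}},\qquad p_{ui}=\frac{m_{ui}x_{ui}^q}{a_u^q},\qquad\pi_{uP}=e^{q(Y_P-\nu_u)},\qquad\mu_u=e^{M\Psi_u}.$$
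Then $\sum_u\sigma_{ui}=\sum_ip_{ui}=\sum_{P\ni u}\pi_{uP}=1$. By (S2) with $S=0$, the denominator of $\sigma_{ui}$ is at least $\dim W_i\ge m_{ui}$. Hence
$$\sigma_{ui}\le x_{ui}\le a_u.\tag{4}$$

For $(\xi,\beta)\in\mathbb R^A\times\mathbb R^A$, let $g_i=\sum_u\sigma_{ui}\xi_u$ and consider the weights
$$x_{ui}\big(1+t(\xi_u-g_i)\big),\qquad y_u(1+t\beta_u).$$
They preserve $\sum_um_{ui}x_{ui}$, and hence (S2) for $S=0$. The remaining nontrivial inequalities in (S2) are strict, and only finitely many of them are distinct. For small $|t|$, a decrease in $\Phi$ would therefore give a better state. With primes denoting derivatives at $t=0$, we obtain
$$\sum_u\mu_u\Psi_u'=0,\qquad\sum_u\mu_u\big(\Psi_u''+M(\Psi_u')^2\big)\ge0.\tag{5}$$

Write $\bar g_u=\sum_ip_{ui}g_i$ and $\alpha_u=\xi_u-\bar g_u$. Differentiation gives
$$\frac{a_u'}{a_u}=\alpha_u,\qquad\frac{a_u''}{a_u}=(q-1)\Big(\sum_ip_{ui}g_i^2-\bar g_u^2\Big),$$
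$$\nu_u'=\sum_{P\ni u}\pi_{uP}Y_P',\qquad\nu_u''=q\sum_{P\ni u}\pi_{uP}(Y_P')^2-q(\nu_u')^2,$$
$$\Psi_u'=r_u(\alpha_u-\beta_u)+\nu_u'-(q^{-1}+\gamma_u)\beta_u,\tag{6}$$
$$\Psi_u''=r_u\frac{a_u''}{a_u}-2r_u\beta_u(\alpha_u-\beta_u)+\nu_u''+\frac{\beta_u^2}{q}.\tag{7}$$
Define quadratic forms in $(\xi,\beta)$ by
$$D_u=r_u\sum_ip_{ui}g_i^2+\sum_{P\ni u}\pi_{uP}(Y_P')^2,$$
$$\mathcal A=\sum_u\mu_uD_u,\qquad\mathcal B=\sum_u\mu_u\gamma_u(r_u^2\xi_u^2+\beta_u^2).$$
The form $\mathcal A$ is positive semidefinite, and $\mathcal B$ is diagonal and positive definite. We estimate the trace of $\mathcal A$, with respect to the inner product $\mathcal B$, in two ways.

**Lower bound on the trace.** The equations $\Psi_u'=0$, for $u\in A$, define a subspace of dimension at least $|A|$. On this subspace, substituting (6) into (7) gives
$$\Psi_u''\le qD_u-2\gamma_u\beta_u^2-\frac{(\beta_u-q\nu_u')^2}{q}.$$
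Thus (5) yields $\sum_u\mu_u\gamma_u\beta_u^2\le q\mathcal A/2$. Equation (6) also gives
$$r_u\xi_u=(r_u+q^{-1}+\gamma_u)\beta_u-\nu_u'+r_u\bar g_u.$$
The coefficient of $\beta_u$ is at most 10, and $(\nu_u')^2+r_u^2\bar g_u^2\le8D_u$ by convexity and (2). Hence $r_u^2\xi_u^2\le300\beta_u^2+24D_u$. On the subspace we therefore have
$$\mathcal B\le301\sum_u\mu_u\gamma_u\beta_u^2+24\mathcal A\le175q\,\mathcal A.$$
So the trace is at least $|A|/(175q)$.

**Upper bound on the trace.** We evaluate both forms on the coordinate vectors.

First let $\xi_u=1$, with all other coordinates zero, so that $g_i=\sigma_{ui}$. Put $\ell_i=\sum_v\mu_vr_vp_{vi}$. The first equation in (5) says $\sum_i\ell_i\sigma_{ui}=\mu_ur_u$. By (4),
$$\mathcal A=\sum_i\ell_i\sigma_{ui}^2\le\mu_ur_ua_u=\tau\mathcal B.$$

Next let $\beta_u=1$, with all other coordinates zero. Put $\ell_P=\sum_{v\in A\cap P}\mu_v\pi_{vP}$. Now (5) says $y_u\sum_{P\ni u}\ell_P=\mu_u(r_u+q^{-1}+\gamma_u)$. Hence
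$$\mathcal A=y_u^2\sum_{P\ni u}\ell_P\le10\mu_uy_u=10\tau\mathcal B.$$

So the trace is at most $11\tau|A|<|A|/(175q)$, a contradiction. ∎

*Proof of Theorem 3.* Let $W$ be the space of real vectors on $V(\mathcal H)$ with coordinate sum zero. For an edge $e$, let $E_e$ be spanned by the vectors $\mathbf 1_v-\mathbf 1_w$ with $v,w\in e$. A set of edges is connected and spanning exactly when its subspaces span $W$.

We check (1) with $\lambda=\lfloor\kappa/2\rfloor$. Suppose $\dim(W/S)=m\ge1$. Fix a vertex $v_0$, and map each vertex $v$ to the point $\mathbf 1_v-\mathbf 1_{v_0}+S$. Choose a basis of $W/S$ among these points, and let $F_j$ be the span of its first $j$ members. The *level* of $v$ is the least $j\ge0$ for which its point lies in $F_j$.

All $m+1$ levels are nonempty. If $e$ meets $j_e$ levels, then the image of $E_e$ in $W/S$ has dimension at least $j_e-1$. At least $\kappa$ edges join each level to its complement, so
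$$\sum_e(j_e-1)\ge\frac12\sum_{e:\,j_e\ge2}j_e\ge\frac{\kappa(m+1)}2.$$
This proves (1). Since $\kappa\le3\lambda$, Theorem 6 applies with $3b$ in place of $b$. ∎

## 4. Proof of Theorem 1(a)

Let $G=(V,E)$ be $\kappa$-connected and put $R=\lceil\Delta/\delta\rceil$. Since $s(G)\ge2$, we may assume that $\kappa$ is large and $R\le\kappa$. By Lemma 5, it suffices to find a connected dominating set of load $O(R\ln\kappa/\kappa)$.

Choose sets $\Gamma(v)\subseteq N(v)$ of size $\kappa$ such that every vertex lies in at most $R\kappa$ of them. They exist by integrality of flows: sending $\kappa/d(v)\le1$ from each $v$ to each neighbour is a fractional solution. Write $\Gamma(W)=\bigcup_{v\in W}\Gamma(v)$.

### A sparse dominating set

As in [2], we begin with a random dominating set. We need it to have one further property.

**Lemma 7.** *There is $D\subseteq V$ such that, with $T(v)=\Gamma(v)\cap D$:*

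1. *Every $T(v)$ is nonempty.*
2. *$\rho(D)\le400R\ln\kappa/\kappa$.*
3. *If the sets $T(w)$, $w\in W$, are pairwise disjoint, then $|\Gamma(W)|\ge\kappa|W|/16$.*

*Proof.* Put $a=100\ln\kappa$, and place each vertex in $D$ independently with probability $2a/\kappa$. Form an auxiliary graph by joining two vertices when their $\Gamma$-sets intersect. It has maximum degree at most $\kappa^3$.

There are three kinds of bad event:

- for $v\in V$, the event $|T(v)|<a$;
- for $x\in V$, the event that $x\in\Gamma(v)$ for more than $4Ra$ vertices $v\in D$;
- for $W$ connected in the auxiliary graph with $|\Gamma(W)|<\kappa|W|/16$, the event $|\Gamma(W)\cap D|\ge a|W|$.

Give the first two kinds size 1 and the third kind size $|W|$. Chernoff bounds show that an event of size $t$ has probability at most $\kappa^{-25t}$. For the third kind, the mean is at most $at/8$ and the bound is $(e/8)^{at}$.

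An event of size $t$ depends on at most $t\kappa^2$ random choices. A vertex lies in at most $(e\kappa^3)^{t-1}$ connected $t$-sets of the auxiliary graph, so each choice affects at most $\kappa^{4t}$ events of size $t$.

Give events of size $t$ the weight $\kappa^{-10t}$. The events sharing a choice with a given event of size $t$ have total weight at most $2t\kappa^{-4}$. The product of $1-\text{weight}$ over them is therefore at least $2^{-t}$. Since $\kappa^{-25t}\le2^{-t}\kappa^{-10t}$, the local lemma gives a set $D$ avoiding every bad event.

Property 1 is immediate, and property 2 follows by double counting. For property 3, each auxiliary component $W'$ of $W$ has $|\Gamma(W')\cap D|\ge a|W'|$. Hence $|\Gamma(W')|\ge\kappa|W'|/16$. Sum over the components. ∎

### A sparse system of connectors

Fix a root $o\in D$. Give vertices of $D$ weight $\kappa$ and all other vertices weight 1, and write $\omega$ for total weight. Consider digraphs on $V$ whose arcs are orientations of edges of $G$, with both orientations allowed. Let $\partial S$ be the set of vertices outside $S$ that have an arc into $S$. Call the digraph *good* if
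$$\omega(\partial S)\ge\kappa\qquad\text{for every nonempty }S\subseteq V\setminus\{o\}.$$
By max-flow min-cut, a good digraph has the following property.

> (∗) For each $w\ne o$ there are $\kappa$ directed paths from $o$ to $w$, possibly repeated, such that each vertex outside $D\cup\{w\}$ lies on at most one of them.

The digraph with all possible arcs is good, because $\partial S$ either contains $o$ or separates $S$ from $o$. Call the arcs $t\to v$ with $t\in T(v)$ *fixed*. Let $H$ be an arc-minimal good digraph containing all fixed arcs.

**Lemma 8.** *In $H$:*

1. *At most $\kappa$ non-fixed arcs enter any vertex.*
2. *A vertex outside $D$ has at most one in-neighbour outside $D$.*
3. *If $u\notin D$, the sets $T(w)$ for the out-neighbours $w$ of $u$ are pairwise disjoint.*

*Proof.* Part 1 uses an argument going back to Lovász [13]. No non-fixed arc enters $o$. For $w\ne o$, take the paths in (∗), and suppose that a non-fixed arc into $w$ lies on none of them. Deleting it affects only sets $S$ containing $w$. For such a set, every one of the paths still meets $\partial S$. So the digraph stays good, contradicting minimality.

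Now let $u\to w$ be an arc with $u\notin D$. By minimality there is $S_{uw}\subseteq V\setminus\{o,u\}$ such that $\omega(\partial S_{uw})=\kappa$ and $w$ is the unique out-neighbour of $u$ in $S_{uw}$. The boundary contains $u$, so it contains no vertex of $D$. Therefore $T(w)\subseteq S_{uw}$.

Write $\overline S=S\cup\partial S$. We have $\overline{S\cup S'}=\overline S\cup\overline{S'}$ and $\overline{S\cap S'}\subseteq\overline S\cap\overline{S'}$. Hence
$$\omega(\partial(S\cap S'))+\omega(\partial(S\cup S'))\le\omega(\partial S)+\omega(\partial S'),\tag{8}$$
and the inequality is strict if that inclusion is strict.

For part 2, suppose that $w\notin D$ has distinct in-neighbours $u,u'\notin D$. By (8), the set $S=S_{uw}\cap S_{u'w}$ has $\omega(\partial S)=\kappa$. The set $S\setminus\{w\}$ contains $T(w)$, so it is nonempty. Its boundary lies in $(\partial S\setminus\{u,u'\})\cup\{w\}$, which has weight $\kappa-1$. This is a contradiction.

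For part 3, suppose that distinct out-neighbours $w,w'$ of $u$ have $T(w)\cap T(w')\ne\emptyset$. Then $S_{uw}$ and $S_{uw'}$ intersect. The vertex $u$ lies in both boundaries but has no out-neighbour in the intersection. So (8) is strict and its left side is less than $2\kappa$, again a contradiction. ∎

Let $Y$ be the set of vertices outside $D$ with out-degree at least $\kappa^2$ in $H$. Lemma 8(1) gives $\rho(Y)\le1/\kappa$. Put $D'=D\cup Y$. Set $\pi(v)=v$ for $v\in D'$, and choose $\pi(v)\in T(v)$ for all other $v$.

For $u\notin D'$, define
$$M_u=\{u\}\cup\big(N_H^+(u)\setminus D'\big),\qquad Q_u=\pi\big(\{u\}\cup N_H^+(u)\big)\cup\big(N_H^-(u)\cap D'\big).$$
These play the role of the spiders of Klein and Ravi [11]. The set $M_u$ is connected, and each vertex of $Q_u\subseteq D'$ has a neighbour in it. We have $|M_u|\le\kappa^2$ and $|Q_u|\le\kappa^2+2\kappa$. By Lemma 8(2), every vertex lies in at most two of the sets $M_u$.

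Let $\mathcal H$ be the hypergraph whose vertices are the components of $G[D']$. For each $u\notin D'$ it has an edge $e_u$, consisting of the components that meet $Q_u$.

We claim that at least $\kappa$ edges cross every cut of $\mathcal H$. Let $S$ be a nonempty union of components with $o\notin S$, and apply (∗) to a vertex of $S$. Each path contains an arc $u\to w$ with $\pi(u)\notin S$ and $\pi(w)\in S$. Its ends are not both in $D'$.

- If $u\notin D'$, then $\pi(u),\pi(w)\in Q_u$, so $e_u$ crosses the cut.
- Otherwise $w\notin D'$ and $u,\pi(w)\in Q_w$, so $e_w$ crosses the cut.

The paths are disjoint outside $D'$, so these $\kappa$ edges are distinct. This proves the claim.

### Choosing the connectors

For $x\in V$, let $P_x=\{u\notin D':x\in\Gamma(M_u)\}$. Then $|P_x|\le2R\kappa$, and each $u$ lies in at most $\kappa^3$ of these sets. Theorem 3, with $L=\kappa^3$, gives $X\subseteq V\setminus D'$ such that
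$$I=D'\cup\bigcup_{u\in X}M_u$$
is connected and $|X\cap P_x|\le B$ for all $x$, where $B=O(R\ln\kappa)$. The set $I$ is dominating because it contains $D$.

Double counting gives $\rho(X)\le B/\kappa$. Now let $W\subseteq I\setminus(D'\cup X)$, and partition it into sets $W_u\subseteq N_H^+(u)$ for $u\in X$. By Lemmas 8(3) and 7(3),
$$B\,|N(W)|\ge\sum_{u\in X}|\Gamma(W_u)|\ge\frac{\kappa|W|}{16}.$$
Consequently
$$\rho(I)\le\rho(D)+\rho(Y)+\frac{17B}\kappa=O\Big(\frac{R\ln\kappa}{\kappa}\Big).$$
This proves Theorem 1(a). ∎

## 5. The upper bound in Theorem 2

Fix $k\ge2$ and $\eta>0$, and let $n$ be large. Let $G$ be a connected $n$-vertex graph with $\delta\ge d:=\lceil(1+\eta)\sqrt{h_kn}\rceil$. Thus $n=\Theta(d^2)$. Put $L=\lceil d^{1/10}\rceil$ and $\varepsilon=d^{-1/5}$.

Choose arbitrary sets $\Gamma(v)\subseteq N(v)$ of size $d$. Let $B$ consist of the vertices lying in at least $d^{3/2}$ of them, so that $|B|=O(d^{3/2})$. Let
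$$Z=\{v:|\Gamma(v)\cap B|\ge d/2\}.$$
Sampling $B$ with probability $4\ln n/d$, and adding one arbitrary vertex, gives a nonempty set $D_0$ with $Z\subseteq N(D_0)$ and $|D_0|=O(\sqrt d\ln d)$.

### Step 1. Growing a dominating set

Mark each vertex outside $Z$ independently with probability $d^{-3/4}$. Start with $I=D_0$, and call the vertices of $I\cup N(I)$ *reached*. All of $Z$ is reached from the start. While some vertex is unreached, do the following, breaking ties by a fixed order.

- If some reached marked vertex is outside $I$, add it to $I$.
- Otherwise make a *greedy step*: add a reached vertex $v$ with the most unreached neighbours. Call the set of these neighbours $O(v)$, and call $j(v)=|O(v)|\ge1$ the *gain*.

The final set $I$ is dominating and has at most $|D_0|$ components. With probability $1-o(1)$, both of the following hold.

**(P1)** Each $x\notin B$ lies in $\Gamma(v)$ for at most $2d^{3/4}$ marked vertices $v$.

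**(P2)** At the start of every greedy step, each unreached vertex has at most $\varepsilon d$ reached neighbours outside $Z$.

Property (P1) follows from Chernoff bounds. For (P2), reveal the marks as vertices are reached. If (P2) fails for $v$, then the first $\lceil\varepsilon d\rceil$ revealed neighbours of $v$ outside $Z$ are all unmarked. This has probability at most $\exp(-d^{1/20})$, and a union bound applies.

Fix an outcome with both properties. Call a greedy step *small* if its gain is less than $L$. Let $W$ be the set of vertices added in small steps, and put $O^*=\bigcup_{v\in W}O(v)$.

### Step 2. Counting the small steps

We show that
$$|W|=O(d\ln d),\qquad\sum_{v\in W}(k-j(v))^+\le\frac d{1+\eta}.\tag{9}$$

Let $z(v)=|N(v)\cap Z|$. Call $v$ *low* if $z(v)\le\varepsilon d$, and *high* if $z(v)\ge(1-3\varepsilon)d$. An *epoch* begins with a small step and ends just before the next small step, or when the process stops.

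Suppose that $v$ becomes reached during an epoch. By (P2), it has at least $d-z(v)-\varepsilon d$ unreached neighbours at the start of the epoch. At the end it has fewer than $L$. So the epoch newly reaches at least $d-z(v)-2\varepsilon d$ vertices, all outside $Z$. There are three types of epoch.

*Epochs that reach a low vertex.* There are at most $(n-|Z|)/((1-3\varepsilon)d)$ of these.

*Epochs that reach no low vertex, but reach a vertex that is not high.* Each reaches at least $\varepsilon d$ vertices, none of them low. At the first small step, each vertex of $Z$ has fewer than $L$ unreached neighbours. So at that time at most $Ln/(\varepsilon d)$ unreached vertices are not low. Hence there are at most $Ln/(\varepsilon d)^2=O(\sqrt d)$ such epochs.

*Epochs that reach only high vertices.* We use the usual charging argument for greedy covers [12]. Put $m=\lceil|Z|/((1-3\varepsilon)d)\rceil$. Before a greedy step of gain $j$, each vertex of $Z$ has at most $j$ unreached neighbours, so at most $jm$ high vertices are unreached.

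Number the high vertices in the reverse of the order in which they are reached. If the $i$th is reached in a greedy step, that step has gain at least $\lceil i/m\rceil$. For any non-increasing $\varphi\ge0$, summing over the small steps that begin epochs of this type therefore gives
$$\sum_vj(v)\varphi(j(v))\le m\sum_{j\ge1}\varphi(j).$$
Taking $\varphi(j)=\mathbf 1_{j<L}/j$ shows that there are $O(d\ln d)$ such steps. Taking $\varphi(j)=(k-j)^+/j$ shows that they contribute at most $mh_k$ to the sum in (9).

Every other epoch contributes at most $k-1\le h_k$. The sum is therefore at most $(1+o(1))h_kn/d$, and (9) follows.

We also have
$$|N(x)\cap O^*|\le\varepsilon d+2L=o(d)\qquad\text{for every vertex }x.\tag{10}$$
To see this, consider the last small step, if any, at whose start $x$ is unreached. Earlier steps contribute at most $\varepsilon d$ by (P2), and this step contributes fewer than $L$. At the first small step that starts with $x$ reached, $x$ has fewer than $L$ unreached neighbours left.

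### Step 3. Reserving neighbours

We build a set $Q$ in three stages.

1. Start with $D_0$ and add at most $2|D_0|$ vertices so that $I\cup Q$ is connected. This is possible because, in a connected graph, a disconnected dominating set has two components at distance at most 3.
2. While some vertex has at least $L$ neighbours in $W\setminus N(Q)$, add it to $Q$. This adds at most $|W|/L$ vertices.
3. While some $v\notin Q$ added in a greedy step has $|O(v)\cap Q|\ge L/2$, add it to $Q$. The sets $O(v)$ are disjoint, so these additions form at most a $2/L$ fraction of the final $Q$.

Thus $|Q|=o(d)$, and $I\cup Q$ is a connected dominating set. Put
$$W_1=(W\cap N(Q))\setminus Q,\qquad J=I\setminus(Q\cup W_1).$$
Each $v\in J$ belongs to one of the following classes. We use (10) for the first and the third.

- *The vertex $v$ is marked.* Then $|\Gamma(v)\setminus(B\cup O^*\cup Q)|\ge d/3$. By (P1), each vertex lies in at most $2d^{3/4}$ of these sets.
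- *The vertex $v$ was added in a greedy step that was not small.* Then $O(v)\setminus Q$ has at least $L/2$ elements. These sets are disjoint and avoid $O^*$.
- *The vertex $v$ is in $W\setminus N(Q)$.* Then it has at least $d/2$ neighbours outside $O^*\cup Q$. Each vertex has fewer than $L$ neighbours in this class.

Considering the class that contains the most members of $S$, we get $|N(S)\setminus(O^*\cup Q)|\ge L|S|/6$ for all $S\subseteq J$. Hall's theorem gives the vertices of $J$ disjoint sets of $\lfloor L/6\rfloor$ neighbours outside $O^*\cup Q$.

Retain each of these neighbours independently with probability $L^{-1/2}$. By Chernoff bounds, we obtain disjoint sets $K(v)\subseteq N(v)\setminus(O^*\cup Q)$ for $v\in J$, each of size at least $k+2$, whose union $K$ meets every $\Gamma(x)$ in $o(d)$ vertices.

### Step 4. Building the forest

Make each $v\in W_1$ the parent of all vertices in $O(v)\setminus Q$. This gives a rooted forest, since parents were reached before their children. We enlarge it one edge at a time. A vertex $v$ may adopt any parentless neighbour other than the root of its own tree, and this creates no cycle.

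First let each $v\in J$ adopt $k+1$ vertices of $K(v)$.

Next give each $v\in Q$ exactly $k+1$ children, and bring each $v\in W_1$ up to at least $k$ children. Choose the new children from $\Gamma(v)\setminus(O^*\cup Q\cup K)$, which consists of $d-o(d)$ initially parentless vertices. By (9), the total number of these adoptions is at most
$$\frac d{1+\eta}+(k+2)|Q|,$$
so a choice is always available.

Finally, give each parentless vertex of $W_1$ a neighbour in $Q$ as its parent. The vertices of $Q$ remain roots throughout, so no cycle appears.

Every vertex of $I\cup Q$ now has degree at least $k+1$, and no other vertex has a child. By Lemma 4, $G$ has a $[2,k]$-ST. ∎

## 6. Sharpness

We use two known facts about random $j$-regular graphs on $N\to\infty$ vertices. For fixed $j\ge3$, they are $j$-connected with probability tending to 1 [16]. For every $\eta>0$ and every sufficiently large fixed $j$, their domination number is at least $(1-\eta)N\ln j/j$ with probability tending to 1 [2, Section 2].

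### Proof of Theorem 1(b)

Suppose first that $\kappa\le d<2\kappa$. For bounded $\kappa$, take $K_{d+1}$. Otherwise take a random $d$-regular graph. The stems of a spanning tree form a dominating set, and their degrees sum to less than $2N$. So some stem has degree $O(d/\ln d)$.

Now let $d\ge2\kappa$. Let $j=2^{t-1}$ be the least power of two with $j\ge\sqrt\kappa$, so that $2\le j\le\kappa$. Let $\Omega$ consist of $\lceil\kappa/j\rceil$ copies of each nonzero vector of $\mathbb F_2^t$. Then $m:=|\Omega|\le4\kappa$.

For each nonzero $z\in\mathbb F_2^t$, call $\{x\in\Omega:\langle x,z\rangle=1\}$ a *block*. Blocks have even size between $\kappa$ and $2\kappa$, and each point lies in exactly $j$ blocks. A set meeting every block spans $\mathbb F_2^t$, so it has at least $t$ points.

Take $2d$ disjoint copies of this set system. On their union place a $(d-j)$-regular $(d-j)$-connected graph, such as a Harary graph, and call it the *core*. For each block $S$, take a new copy of $K_{d+1}$ and delete a matching covering $|S|$ of its vertices. Join these vertices to $S$ by a matching.

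The resulting graph is $d$-regular. It is $\kappa$-connected: after deleting fewer than $\kappa$ vertices, the core and each attached piece remain connected, and each piece keeps an edge to the core.

Every block is a vertex cut, so it contains a stem of any given spanning tree. Thus the core contains at least $2dt$ stems. Their tree degrees within the core sum to less than $4dm$. Hence some stem has degree at most
$$j+2m/t=O(\kappa/\ln\kappa).\qquad∎$$

**The factor $\delta/\Delta$.** Instead use $\ell=\lceil Rd/m\rceil$ copies of $\Omega$, and let the core be complete bipartite between their union and $d$ new vertices. The graph is still $\kappa$-connected, and $\Delta/\delta=\Theta(R)$. Counting tree edges in the core gives a stem of degree at most $j+1+d/(\ell t)$. For $1\le R\le\kappa^{1/3}$ this is $O(\kappa/(R\ln\kappa))$. So in this range the dependence on $\delta/\Delta$ in Theorem 1(a) is also sharp.

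### The remaining claims of Theorem 2

For $k=2$, attach a clique of order at least $d+1$ by a bridge to each vertex of $K_d$. This gives a graph with $\delta\ge d$ and no HIST, for every order $n\ge d(d+2)$ [9]. Since $h_2=1$, we get $f_2(n)=(1+o(1))\sqrt n$.

The upper bound $\sqrt{nk\ln k}$ follows from Section 5, since $h_k<k\ln k$.

For the lower bound, fix a small $\eta>0$ and a large $k$. Put $j=\lfloor\eta k\rfloor$ and $\theta=(1-\eta)\ln j/j$. Fix a $j$-regular graph whose domination number is at least $\theta$ times its order. For large $d$, let $G_0$ consist of the least number of disjoint copies of this graph for which $V_0=V(G_0)$ satisfies
$$(k-j)\,\theta\,|V_0|\ge d.$$

Define $G$ on three independent sets $V_0$, $A$ and $B$. The set $A$ contains at least $\lceil d/j\rceil$ clones of each $v\in V_0$, each joined to $N_{G_0}(v)$. The set $B$ has $d$ vertices and is completely joined to $A$. Then $G$ is connected and $\delta(G)\ge d$.

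Suppose that $G$ has a $[2,k]$-ST, and let $W$ be its set of stems in $A$. The tree path from any vertex of $V_0$ to $B$ has its second vertex in $W$. So the originals of the clones in $W$ dominate $G_0$, and $|W|\ge\theta|V_0|$. Each vertex of $W$ has at least $k+1-j$ tree edges to $B$. The tree therefore has at least
$$(k+1-j)|W|\ge|W|+d$$
edges on the $|W|+d$ vertices of $W\cup B$, which is impossible.

By adding clones, we obtain such a graph of every order
$$n\ge(1+o(1))\frac{d^2}{(1-\eta)(k-j)\ln j}.$$
Hence $f_k(n)^2\ge(1-o(1))(1-\eta)^2\,nk\ln\lfloor\eta k\rfloor$. Since $\eta$ is arbitrary and $\ln\lfloor\eta k\rfloor\sim\ln k$ as $k\to\infty$, Theorem 2 follows. ∎

## 7. Open questions

The constant $c$ obtained in Theorem 1 is very small, and the proof does not determine the least connectivity that forces a HIST in a regular graph. Does every 2-connected regular graph of sufficiently large degree have a HIST?

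Theorem 2 is asymptotically sharp for $k=2$ and as $k\to\infty$. The exact coefficient of $\sqrt n$ for each fixed $k\ge3$ remains open.
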